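# Rayleigh–Ritz degrees of arbitrary projective varieties, matrices of bounded rank, and Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salizzoni, Sodomaco and Weigert computed the Rayleigh–Ritz degree of a smooth projective variety that is transversal to the isotropic quadric. We remove both hypotheses and determine exactly when their formula holds. The correction term is nonnegative and invariant under projective duality. We then give explicit formulas, for objective functions of every degree, for matrices of any size and bounded rank and for all Grassmannians in the Plücker embedding. In degree one, the latter formula gives the Euclidean distance degree of the Grassmannian.

## 1. Introduction

Let $V=\mathbb C^{n+1}$ carry a nondegenerate symmetric bilinear form, which identifies $V$ with $V^*$. Put $q(x)=\langle x,x\rangle$ and $Q=\{q=0\}\subset\mathbb P^n$, and let $h$ be the hyperplane class. Throughout, $X\subseteq\mathbb P^n$ is an irreducible variety of dimension $m$ not contained in $Q$.

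Let $f$ be a form of degree $\omega\ge1$. An *$X$-eigenpoint* of $f$ is the class in $\mathbb P^n$ of a smooth critical point of $f$ on the intersection of $\{q=1\}$ with the cone over $X$. For general $f$, the number of $X$-eigenpoints is the *Rayleigh–Ritz degree* $\mathrm{RR}_\omega(X)$. For $\omega=1$ it is the Euclidean distance degree $\mathrm{ED}(X)$.

### 1.1. Known results

The main general formula of Salizzoni, Sodomaco and Weigert [SSW, Theorem 4.1] says that if $X$ is smooth and transversal to $Q$, then

$$
\mathrm{RR}_\omega(X)=\sum_{i=0}^m(-1)^i\Big(\sum_{j=0}^{m-i}\omega^{m-i-j}2^j\Big)\int_X c_i(X)\,h^{m-i}. \tag{1}
$$

Their formula for generic complete intersections is a special case. Using [FO], they also treat rank-one tensors with the Frobenius form. They leave singular varieties open [SSW, Remark 4.2].

They further show that $\mathrm{RR}_\omega(X)$ is the ED degree of a Veronese image of $X$, so the following results apply.

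* The ED degree is the sum of the polar degrees if the conormal variety misses the diagonal [DHOST, Theorem 5.4]. Aluffi and Harris [AH] express the correction by Segre classes.
* Maxim, Rodriguez and Wang express the ED degree as a weighted Euler characteristic [MRW1]. They express its defect by vanishing cycles, for smooth varieties in [MRW2] and recently for singular varieties in [MRW3].

These results give topological expressions for $\mathrm{RR}_\omega(X)$. In particular, they yield a singular version of (1) when $Q$ is transversal to a Whitney stratification of $X$, and I do not claim that version as new. Without transversality, the local invariants in these expressions still have to be determined.

To my knowledge, no general formula was known for two basic nontransversal families.

* For matrices of rank at most $r\ge2$, Borovik, Friedman, Hoşten and Pfeffer [BFHP] computed cases with $\omega=2$ numerically.
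* For Grassmannians in the Plücker embedding, Ottaviani [O, §3.1] records that even the ED degree "is still unknown in general". The formula in [LLY] concerns a different embedding.

### 1.2. New results

For a smooth point $x\in X$, let $T_x\subseteq V$ be the affine tangent space and put $N_x=T_x^\perp$. If $X\ne\mathbb P^n$, the conormal variety

$$
\mathcal N=\overline{\{(x,y):x\in X_{\rm reg},\ y\in\mathbb P(N_x)\}}\subset\mathbb P^n\times\mathbb P^n
$$

is irreducible of dimension $n-1$. Let $h'$ be the hyperplane class of the second factor. The polar degrees are $\delta_j=\int_{\mathcal N}h^jh'^{\,n-1-j}$. Thus $\delta_m=\deg X$, and $\delta_j=0$ for $j>m$. Put

$$
t=\omega-1,\qquad [j]=1+t+\dots+t^{j-1},\qquad G_\omega(X)=\sum_{j=0}^m\delta_j\,[j+1].
$$

We check in §2.3 that $G_\omega(X)$ is the right side of (1), with Chern–Mather classes if $X$ is singular.

**Theorem 1.** *Let $X\subsetneq\mathbb P^n$ be any irreducible variety not contained in $Q$.*

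**(a)** *Let $e_i$ be the ED degree of the intersection of $X$ with a general linear space of codimension $i$. For every $\omega\ge1$,*

$$
\mathrm{RR}_\omega(X)=\sum_{i=0}^m e_i\,(\omega-1)^i .
$$

*Moreover, $e_i^2\ge e_{i-1}e_{i+1}$ for $0<i<m$.*

**(b)** *The integers $d_j$ defined in (6) below are nonnegative and independent of $\omega$, and*

$$
\mathrm{RR}_\omega(X)=G_\omega(X)-\sum_{j=0}^{m-1}d_j\,[j+1].
$$

*The following are equivalent:*

1. *$\mathrm{RR}_\omega(X)=G_\omega(X)$ for one $\omega\ge1$;*
2. *this equality holds for all $\omega\ge1$;*
3. *$\mathcal N$ is disjoint from the diagonal.*

**(c)** *If the dual variety $X^\vee$ is not contained in $Q$, then $d_j(X^\vee)=d_j(X)$ for all $j$. Consequently*

$$
\mathrm{RR}_\omega(X^\vee)=\mathrm{RR}_\omega(X)+\sum_{j=0}^m\delta_j\big([n-j]-[j+1]\big).
$$

For smooth $X$, condition 3 is transversality, so the hypothesis of [SSW] is also necessary. For singular $X$, condition 3 is weaker than stratified transversality. For example, a plane curve satisfies it exactly when no branch is tangent to $Q$, even if $Q$ passes through singular points. Part (c) extends the duality $\mathrm{ED}(X)=\mathrm{ED}(X^\vee)$ of [DHOST] to all $\omega$.

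To state the explicit formulas, put $\rho(z)=(1+z)/z$ and

$$
\Gamma_N(u_1,\dots,u_k)=\frac1{k!}\,\frac{\prod_i\rho(u_i)^N}{\prod_{i\ne l}\rho(u_i-u_l)},\qquad
\Theta_N(u_1,\dots,u_k)=\frac{\Gamma_N(u_1,\dots,u_k)}{\prod_{i\le l}\rho(u_i+u_l)}.
$$

We write $\operatorname{Res}_u$ for the coefficient of $\prod u_i^{-1}$ in the Laurent expansion at $u=0$, and similarly $\operatorname{Res}_{u,v}$. If a variable $h$ occurs, this expansion has coefficients in $\mathbb Q(h)$. We then take the ordinary residue $\operatorname{Res}_h$ at $h=0$. Binomial coefficients $\binom ps$ are zero unless $0\le s\le p$.

**Theorem 2.** *Let $1\le r<a\le b$. Let $X$ be the variety of $a\times b$ matrices of rank at most $r$, with $q(x)=\sum x_{ij}^2$, so that $m=r(a+b-r)-1$. Put $\varepsilon=1$ if $a$ and $b$ are both odd, and $\varepsilon=0$ otherwise. Define*

$$
\varphi_k=2\varepsilon\binom{a-2k-1}{r-k-1}-\binom{a-2k}{r-k},
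$$

$$
I=\operatorname{Res}_h\operatorname{Res}_u\frac{\Gamma_a(u_1,\dots,u_r)\prod_i\rho(h-u_i)^b}{(1+2h)(1+\omega h)},
$$

$$
J_{j,k}=\operatorname{Res}_h\operatorname{Res}_{u,v}\frac{\Theta_a(u_1,\dots,u_j)\,\Theta_b(v_1,\dots,v_k)\prod_{i,l}\rho(h-u_i-v_l)}{(1+2h)(1+\omega h)}.
$$

*Then, for every $\omega\ge1$,*

$$
\mathrm{RR}_\omega(X)=(-1)^m\Bigg(I+\sum_{k=1}^{\min(r,a-r)}\varphi_k\sum_{j=1}^k(-2)^{k-j}\binom{\lfloor a/2\rfloor-j}{k-j}J_{j,k}\Bigg).
$$

**Theorem 3.** *Let $0<k<N$. Give $\mathrm{Gr}(k,N)$ its Plücker embedding, with $q$ the sum of the squares of the Plücker coordinates. Define the symmetric power series*

$$
\Sigma_k(u)=\sum_{P\subseteq\{1,\dots,k\}}(-1)^{|P|}\prod_{i\in P,\ l\notin P}\frac{\rho(u_i-u_l)}{\rho(u_i+u_l)}\prod_{\substack{i,l\in P\\ i\le l}}\frac1{\rho(u_i+u_l)}.
$$

*Then, for every $\omega\ge1$,*

$$
\mathrm{RR}_\omega(\mathrm{Gr}(k,N))=(-1)^{k(N-k)}\operatorname{Res}_u\frac{\Gamma_N(u_1,\dots,u_k)\,\Sigma_k(u)}{1+\omega(u_1+\dots+u_k)}.
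$$

*In particular, $\omega=1$ gives the ED degree of every Grassmannian.*

These formulas extend to products. Write $\mathrm{RR}_\omega(X)=\sum_s\gamma_s\omega^s$ and put $\mathcal B_X(z)=\sum_s\gamma_sz^s/s!$.

**Proposition 4.** *Let $X_i\subseteq\mathbb P(V_i)$ be irreducible and not contained in the isotropic quadric. Embed $X=X_1\times\dots\times X_p$ in $\mathbb P(\bigotimes_i\mathrm{Sym}^{\ell_i}V_i)$, with the induced Bombieri–Weyl form. Then*

$$
\mathcal B_X(z)=\prod_i\mathcal B_{X_i}(\ell_iz).
$$

This extends [SSW, Proposition 5.1] from projective spaces to arbitrary factors. With Theorem 2, it covers every tensor train variety in which no two consecutive ranks exceed one, because these are Segre products of determinantal varieties and projective spaces. I do not obtain an explicit formula for arbitrary tensor train varieties.

## 2. Proof of Theorem 1

Projective bundles parametrize lines. We use the following standard fact. If $\mathcal F$ is a subbundle of rank $e$ of the trivial bundle $V$, and $\kappa=c_1(\mathcal O_{\mathbb P(\mathcal F)}(1))$, then

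$$
\kappa^{e-1+s}\ \text{ pushes forward to }\ c_s(V/\mathcal F). \tag{2}
$$

### 2.1. Eigenpoints as zeros of a section

Put $X^\circ=X_{\rm reg}\setminus Q$. For $x\in X^\circ$ we have $x\notin N_x$, so

$$
F_x=\mathbb Cx\oplus N_x=(T_x\cap x^\perp)^\perp
$$

has dimension $n-m+1$. The point $x$ is an eigenpoint of $f$ exactly when $\nabla f(x)\in F_x$.

Let $W\subset X\times\mathrm{Gr}(n-m+1,V)$ be the closure of the graph of $x\mapsto F_x$. It contains $X^\circ$ as a dense open set. Let $\mathcal F$ be its tautological subbundle, and let $\mathcal G=V/\mathcal F$, which has rank $m$.

Each $\nabla f$ induces a section of $\mathcal G(t)$. These sections generate $\mathcal G(t)$, because $f\mapsto\nabla f(x)$ maps onto $V$ for every $x\ne0$. By the Kleiman–Bertini theorem, a general such section has finitely many zeros, all simple and all in $X^\circ$. Therefore

$$
\mathrm{RR}_\omega(X)=\int_Wc_m(\mathcal G(t))=\sum_{i=0}^m\tilde e_i(X)\,t^i,\qquad
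\tilde e_i(X):=\int_Wh^ic_{m-i}(\mathcal G). \tag{3}
$$

In particular, $\tilde e_0(X)=\mathrm{ED}(X)$. By (2),

$$
\tilde e_i(X)=\int_{\mathbb P(\mathcal F)}h^i\kappa^{n-i}. \tag{4}
$$

The classes $h$ and $\kappa$ are nef on the irreducible $n$-dimensional variety $\mathbb P(\mathcal F)$. The Khovanskii–Teissier inequalities [L, §1.6] therefore give $\tilde e_i^{\,2}\ge\tilde e_{i-1}\tilde e_{i+1}$.

### 2.2. Linear sections

To finish (a), we show that $\tilde e_i=e_i$. We have $\tilde e_m=\deg X=e_m$, because a point outside $Q$ has ED degree one. By induction, it suffices to prove

$$
\tilde e_i(X\cap H)=\tilde e_{i+1}(X)
$$

for $m\ge2$ and a general hyperplane $H=\mathbb P(\ell^\perp)$.

The total space of $\mathcal F$ is irreducible of dimension $n+1$. Consider its points $(w,\ell)$ with $\langle\ell,x\rangle=0$, where $x\in X$ is the image of $w$. They form a proper closed subset, since $x\in F_x$ and $q(x)\ne0$ on $X^\circ$. This subset has dimension at most $n$, so a general $\ell\in V$ is not in its image.

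Hence $\ell\notin\mathcal F_w$ at every point $w$ of the preimage $W_H\subset W$ of $H$. Thus $\mathcal F\oplus\mathbb C\ell$ is a subbundle of $V$ on all of $W_H$.

By Bertini's theorem, $X\cap H$ is irreducible, $H$ is transversal to $X^\circ$, and the cycle of $W_H$ is the closure of $X^\circ\cap H$ with multiplicity one. At $x\in X^\circ\cap H$, the normal space of $X\cap H$ is $N_x+\mathbb C\ell$. So $\mathcal F\oplus\mathbb C\ell$ defines a birational morphism from $W_H$ to the graph closure associated with $X\cap H$. Its quotient bundle has total Chern class $c(\mathcal G)$. Hence

$$
\tilde e_i(X\cap H)=\int_{W_H}h^ic_{m-1-i}(\mathcal G)=\tilde e_{i+1}(X).
$$

This proves (a).

### 2.3. Identification of $G_\omega$

On the Nash blow-up of $X$, the spaces $T_x$ extend to a subbundle $\widehat T\subset V$. The map $\mathbb P(\widehat T^\perp)\to\mathcal N$ is birational, so (2) gives

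$$
\delta_j=\int h^jc_{m-j}(\widehat T^*).
$$

The Nash tangent bundle is $\mathcal T=\widehat T(1)/\mathcal O$. The virtual bundle $\mathcal R=\widehat T^*-\mathcal O(-1)$ has rank $m$, and

$$
\mathcal R(-1)=\mathcal T^*+\mathcal O-\mathcal O(-2).
$$

Expand $c_m(\mathcal R(t))$ first as a twist of $\mathcal R$ and then as a twist of $\mathcal R(-1)$. This gives

$$
G_\omega(X)=\int\frac{c(\widehat T^*)}{(1-h)(1-th)}=\int c_m(\mathcal R(t))=\int\frac{c(\mathcal T^*)}{(1-2h)(1-\omega h)}.
$$

The last expression is the right side of (1) with Chern–Mather classes.

### 2.4. The correction term

As in [DHOST] and [AH], the correction comes from the intersection of $\mathcal N$ with the diagonal $\Delta$. Consider the blow-up of $\mathbb P^n\times\mathbb P^n$ along $\Delta$:

$$
\mathbb B=\{(x,y,S):S\in\mathrm{Gr}(2,V),\ x,y\in\mathbb P(S)\}.
$$

Let $\mathcal S$ be its tautological bundle of rank two. The divisor $\{x=y\}$ is the zero scheme of the map $\mathcal O(-h')\to\mathcal S/\mathcal O(-h)$.

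Since $\langle x,y\rangle=0$ on $\mathcal N$, the set $\mathcal N\cap\Delta$ lies over $X\cap Q$. In particular, $\mathcal N\not\subset\Delta$. Let $\mathcal N'\subset\mathbb B$ be the strict transform of $\mathcal N$, and let $E$ be the effective Cartier divisor $\{x=y\}$ on $\mathcal N'$. Then $E$ is empty exactly when $\mathcal N\cap\Delta$ is empty.

On $\mathcal N'$ we have $c(\mathcal S)=(1-h)(1-h'+E)$. It follows that

$$
c(V/\mathcal S)=\frac1{(1-h)(1-h')}-\frac{E\cdot c(V/\mathcal S)}{1-h'}. \tag{5}
$$

Define

$$
d_j=\int_Eh^j\,c_{n-2-j}(V/\mathcal S). \tag{6}
$$

Since $E$ lies over $X\cap Q$, we have $d_j=0$ for $j\ge m$.

Both $\mathbb P(\mathcal F)$ and $\mathbb P(\mathcal S|_{\mathcal N'})$ map birationally onto

$$
\overline{\{(x,v):x\in X^\circ,\ v\in\mathbb P(F_x)\}}\subset\mathbb P^n\times\mathbb P^n.
$$

For the second map, note that a general $v\in\mathbb Cx\oplus N_x$ determines $y$ as its $N_x$-component. Thus (4) and (2) give

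$$
e_i=\int_{\mathcal N'}h^i\,c(V/\mathcal S).
$$

Substitute (5) and use $h'=h$ on $E$. We obtain

$$
e_i=\sum_{j\ge i}(\delta_j-d_j).
$$

Multiplying by $t^i$ and summing proves the formula in (b).

For positivity, consider the map

$$
\mathbb P(\mathcal S|_E)\to\mathbb P^n\times\mathbb P^n,\qquad (x,x,S,v)\mapsto(x,v).
$$

It is injective where $v\ne x$, because there $S$ is spanned by $x$ and $v$. This locus is dense in every component. So the fundamental cycle pushes forward to an effective $(n-1)$-cycle $C$, which is nonzero exactly when $E\neq\emptyset$. By (2),

$$
d_j=\int_Ch^j\kappa^{n-1-j}\ge0,
$$

where $\kappa$ is now the hyperplane class of the second factor. Since $h+\kappa$ is ample, all $d_j$ vanish exactly when $C=0$. Finally, $[j+1]\ge1$ for every $\omega\ge1$. This proves the equivalences in (b).

### 2.5. Duality

By reflexivity, the conormal variety of $X^\vee$ is obtained from $\mathcal N$ by exchanging the factors. So the involution $(x,y,S)\mapsto(y,x,S)$ of $\mathbb B$ exchanges the two strict transforms. It is the identity on the divisor $\{x=y\}$. Hence $X$ and $X^\vee$ have the same scheme $E$ and the same numbers $d_j$.

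Since $\delta_j(X^\vee)=\delta_{n-1-j}(X)$, part (c) follows from (b). ∎

## 3. Euler characteristics and integration rules

Euler characteristics are taken with compact supports. For a constructible function $\phi$, we write $\chi(Z,\phi)$ for the Euler characteristic of $Z$ weighted by $\phi$. For a proper map $p$, put $p_*\phi(x)=\chi(p^{-1}(x),\phi)$. Let $\mathrm{Eu}_X$ be the local Euler obstruction.

We use three published results.

**(F1)** [M] There is an additive transformation $c_*$ from constructible functions to homology. It commutes with proper push-forward, and $c_*(1_M)=c(TM)\cap[M]$ for smooth $M$. The function $\mathrm{Eu}$ equals $1$ at smooth points and is multiplicative on products. The class $c_*(\mathrm{Eu}_X)$ is the Chern–Mather class.

**(F2)** [MRW1, Theorem 1.3] For a general hyperplane $H$,

$$
\mathrm{ED}(X)=(-1)^m\chi\big(X\setminus(Q\cup H),\mathrm{Eu}_X\big).
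$$

**(F3)** [PP2, Theorem 0.2] Let $D$ be a hypersurface in a smooth projective variety $M$, defined by a section of a line bundle $\mathcal L$. For $y\in D$, let $\Phi(y)$ be the Euler characteristic of the Milnor fibre at $y$, minus one. Put $\Phi=0$ outside $D$. Then

$$
c_*(1_{M\setminus D})=c(\mathcal L)^{-1}\cap\big(c_*(1_M)+c_*(\Phi)\big).
$$

This is the formula for the Milnor class of $D$, pushed forward to $M$.

**Lemma 5.** *For every $\omega\ge1$,*

$$
\mathrm{RR}_\omega(X)=(-1)^m\int\frac{c_*(\mathrm{Eu}_X\cdot1_{X\setminus Q})}{1+\omega h}.
$$

*Proof.* The eigenpoints of $f$ are the critical points on $X^\circ$ of the local branches of $f/q^{\omega/2}$. Under the Veronese embedding $\nu_\omega$, linear forms pull back to forms of degree $\omega$, and the Bombieri–Weyl form pulls back to $q^\omega$. Hence $\mathrm{RR}_\omega(X)=\mathrm{ED}(\nu_\omega X)$, as in [SSW, Corollary 2.7].

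By (F2), it remains to show that for a constructible function $\phi$ on $\mathbb P^n$ and general $f$,

$$
\chi(\{f\ne0\},\phi)=\int\frac{c_*(\phi)}{1+\omega h}.
$$

By resolution of singularities and induction on dimension, $\phi$ is an integer combination of functions $p_*1_M$ with $M$ smooth and projective. For such a function, the divisor $\{p^*f=0\}$ is smooth or empty by Bertini's theorem. By adjunction, its Euler characteristic is $\int_Mc(TM)\,\omega h/(1+\omega h)$. Subtracting this from $\chi(M)=\int_Mc(TM)$ proves the identity. ∎

*Proof of Proposition 4.* Lemma 5 says that

$$
\mathcal B_X(z)=(-1)^m\int e^{-zh}\cap c_*(\mathrm{Eu}_X\cdot1_{X\setminus Q}).
$$

On the product we have $q=\prod q_i^{\ell_i}$ and $h=\sum\ell_ih_i$. So $\mathrm{Eu}_X\cdot1_{X\setminus Q}$ is the exterior product of the corresponding functions on the factors. The transformation $c_*$ respects exterior products, as one checks on the functions $p_*1_M$. The integral therefore factors as claimed. ∎

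We also need three standard integration rules.

**(R1)** Let $\mathcal U$ be the tautological bundle on $\mathrm{Gr}(k,N)$, and let $u_i$ be the Chern roots of $\mathcal U^*$. For a symmetric power series $g$,

$$
\int_{\mathrm{Gr}(k,N)}c(T\mathrm{Gr})\,g(u)=\operatorname{Res}_u\Gamma_N(u)\,g(u).
$$

Indeed, $\int g$ is the coefficient of $\prod u_i^{N-1}$ in $\frac1{k!}g\prod_{i\ne l}(u_i-u_l)$. Also, $T\mathrm{Gr}=\mathcal U^*\otimes\mathbb C^N-\mathcal U^*\otimes\mathcal U$ in K-theory.

**(R2)** Let $Z\subset M$ be the zero locus of a transversal section of a bundle with Chern roots $z_i$. By adjunction, $c(TZ)$ pushes forward to $c(TM)\prod\rho(z_i)^{-1}$.

We apply (R2) to sections induced by $q$ in quotients of the trivial bundle $\mathrm{Sym}^2(\mathbb C^N)^*$. These quotients are $\mathrm{GL}_N$-equivariant bundles on flag varieties. A general quadratic form gives a transversal section, and all nondegenerate forms are equivalent. So every nondegenerate form gives a transversal section.

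In particular, let $\mathrm{OG}(k,N)$ be the variety of all isotropic $k$-planes, including both components if $N=2k$. Then (R1) holds on $\mathrm{OG}(k,N)$ with $\Theta_N$ in place of $\Gamma_N$.

**(R3)** Let $\mathcal E$ have Chern roots $w_i$, and put $h=c_1(\mathcal O_{\mathbb P(\mathcal E)}(1))$. For a power series $g$, the class $c(T_{\rm rel})\,g(h)$ pushes forward to

$$
\operatorname{Res}_h\ g(h)\prod_i\rho(h+w_i),
$$

where we expand in the $w_i$ first. This follows from $c(T_{\rm rel})=\prod(1+h+w_i)$ and the definition of Segre classes.

## 4. Proof of Theorem 2

Write $V=A\otimes B$, with $A=\mathbb C^a$ and $B=\mathbb C^b$ carrying their standard forms. Consider the resolution

$$
p:Y=\mathbb P(\mathcal U\otimes B)=\{(U,[x]):U\in\mathrm{Gr}(r,A),\ x\in U\otimes B\}\longrightarrow X.
$$

Its fibre over a matrix of rank $s\le r$ is $\mathrm{Gr}(r-s,a-s)$, which has Euler characteristic

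$$
\eta(s)=\binom{a-s}{a-r}.
$$

Note that $\eta(s)=0$ for $s>r$. Gaffney, Grulha and Ruas [GGR] proved that, for $a\le b$, the Euler obstruction of $X$ at a matrix of rank $s$ is $\eta(s)$; see also [Z]. Thus $p_*1_Y=\mathrm{Eu}_X$.

Apply (F3) to $D=\{p^*q=0\}\subset Y$ and push forward to $X$. Lemma 5 gives

$$
(-1)^m\mathrm{RR}_\omega(X)=\int_Y\frac{c(TY)}{(1+2h)(1+\omega h)}+\int\frac{c_*(p_*\Phi)}{(1+2h)(1+\omega h)}. \tag{7}
$$

By (R1) and (R3), the first term is $I$. The main step is to compute $p_*\Phi$.

Put $\alpha=\lfloor a/2\rfloor$ and $\beta=\lfloor b/2\rfloor$. For $1\le k\le\alpha$, let $Z_k\subset\mathbb P(V)$ be the set of matrices of rank exactly $k$ whose column space and row space are both totally isotropic.

**Lemma 6.** $\displaystyle p_*\Phi=\sum_{k=1}^{\min(r,a-r)}\varphi_k\,1_{Z_k}.$

*Proof.* Let $\widehat Y$ be the total space of $\mathcal U\otimes B$, with its proper map $\hat p:\widehat Y\to V$. Away from the zero section, $\widehat Y$ is locally $Y\times\mathbb C^*$, and $q\circ\hat p$ is a unit times a local equation of $D$. So we may compute $\Phi$ on $\widehat Y$.

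*Step 1: the support.* The function $\Phi$ vanishes except at critical points of $q\circ\hat p$. Let $(U,x)$ be a critical point with $x\ne0$, and let $R\subset B$ be the row space of $x$.

The image of $d\hat p$ contains $U\otimes B$, by varying $x$. It contains $A\otimes R$, by the action of $\mathrm{GL}(A)$. So $x$ is orthogonal to both spaces. Its column space therefore lies in $U\cap U^\perp$, and $R\subset R^\perp$. Hence $p_*\Phi$ is supported on $\bigcup_kZ_k$.

*Step 2: reduction to a Milnor fibre in $V$.* Fix $[x]\in Z_k$. Let $M_x$ be the Milnor fibre of $q:V\to\mathbb C$ at $x$. This is the intersection of a small closed ball centred at $x$ with $\{q=\tau\}$, for sufficiently small $\tau\ne0$. Nearby cycles commute with proper push-forward [D, §4.2], so

$$
p_*\Phi([x])=\chi(M_x,\eta\circ\operatorname{rank})-\eta(k). \tag{8}
$$

*Step 3: torus localization.* Write $x=\sum_{i=1}^k\mathbf a_i\otimes\mathbf b_i$. The $\mathbf a_i$ form a basis of an isotropic subspace, and so do the $\mathbf b_i$. By Witt's theorem, they extend to bases

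$$
\mathbf a_{\pm1},\dots,\mathbf a_{\pm\alpha},(\mathbf a_0)\qquad\text{and}\qquad
\mathbf b_{\pm1},\dots,\mathbf b_{\pm\beta},(\mathbf b_0)
$$

with $\langle\mathbf a_i,\mathbf a_{-i}\rangle=\langle\mathbf b_i,\mathbf b_{-i}\rangle=1$ and all other products zero. The vector $\mathbf a_0$ occurs only if $a$ is odd, and $\mathbf b_0$ only if $b$ is odd.

Let $\mathbb T$ be the compact torus of transformations

$$
\mathbf a_{\pm i}\mapsto\lambda_i^{\pm1}\mathbf a_{\pm i},\qquad
\mathbf b_{\pm l}\mapsto\mu_l^{\pm1}\mathbf b_{\pm l},\qquad |\lambda_i|=|\mu_l|=1,
$$

that fix $\mathbf a_0,\mathbf b_0$ and satisfy $\lambda_i\mu_i=1$ for $1\le i\le k$. It fixes $x$ and preserves $q$ and the rank. It also preserves the Hermitian metric in which the $\mathbf a_i\otimes\mathbf b_l$ are orthonormal. We use that metric to define the ball.

A $\mathbb T$-invariant semialgebraic set has the same Euler characteristic as its fixed locus. So in (8) we may replace $M_x$ by $M_x\cap V^{\mathbb T}$. This is the Milnor fibre of $q|_{V^{\mathbb T}}$ at $x$.

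The fixed space $V^{\mathbb T}$ consists of the matrices

$$
\sum_{i=1}^k\big(\xi_i\,\mathbf a_i\otimes\mathbf b_i+\zeta_i\,\mathbf a_{-i}\otimes\mathbf b_{-i}\big)+z\,\mathbf a_0\otimes\mathbf b_0,
$$

where the last term occurs only if $\varepsilon=1$. Near $x$ all $\xi_i$ are nonzero, so we can use $y_i=2\xi_i\zeta_i$ as coordinates in place of the $\zeta_i$. Then

$$
q=y_1+\dots+y_k+\varepsilon z^2,
$$

and the rank is $k$ plus the number of nonzero coordinates among the $y_i$ and $z$.

*Step 4: the count.* Neither $q$ nor the rank depends on $\xi$. The function $q$ is weighted homogeneous in $(y,z)$, and the weighted scaling preserves the rank. We may therefore replace the Milnor fibre by the affine hypersurface $\{q=1\}$ in $(y,z)$-space.

For $j\ge1$, the set $\{y\in(\mathbb C^*)^j:\sum y_i=1\}$ has Euler characteristic $(-1)^{j-1}$. This follows by induction, after eliminating one coordinate. Now prescribe which $j$ of the coordinates $y_i$ are nonzero.

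* If $z$ is zero or absent, the stratum has Euler characteristic $(-1)^{j-1}$ for $j\ge1$, and is empty for $j=0$.
* If $z\ne0$, the stratum is an unramified double cover of the set above with $j+1$ variables. Its Euler characteristic is $2(-1)^j$.

Substituting in (8), and counting $-\eta(k)$ as the term $j=0$ of the first sum, we get

$$
p_*\Phi([x])=-\sum_{j=0}^k(-1)^j\binom kj\eta(k+j)+2\varepsilon\sum_{j=0}^k(-1)^j\binom kj\eta(k+j+1).
$$

Applying Pascal's rule $k$ times gives

$$
\sum_{j=0}^k(-1)^j\binom kj\binom{s-j}{c}=\binom{s-k}{c-k}\qquad(s\ge k).
$$

Take $c=a-r$. Use $s=a-k$ in the first sum. If $\varepsilon=1$, use $s=a-k-1$ in the second; this is allowed because then $a\ge2k+1$. The result is

$$
-\binom{a-2k}{a-r-k}+2\varepsilon\binom{a-2k-1}{a-r-k}=\varphi_k.
$$

This number is zero if $k>r$ or $k>a-r$. ∎

It remains to express $1_{Z_k}$ through smooth projective varieties. For $1\le j\le k\le\alpha$, put

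$$
Y_{j,k}=\{(K,L,[x]):K\in\mathrm{OG}(j,a),\ L\in\mathrm{OG}(k,b),\ x\in K\otimes L\}.
$$

This is a projective bundle over $\mathrm{OG}(j,a)\times\mathrm{OG}(k,b)$. Let $p_{j,k}:Y_{j,k}\to\mathbb P(V)$ be the projection.

**Lemma 7.** $\displaystyle 1_{Z_k}=\sum_{j=1}^k(-2)^{k-j}\binom{\alpha-j}{k-j}\,(p_{j,k})_*1_{Y_{j,k}}.$

*Proof.* The image of $p_{j,k}$ is $Z_1\cup\dots\cup Z_j$. For $i\le j$, its fibre over a point of $Z_i$ is

$$
\mathrm{OG}(j-i,a-2i)\times\mathrm{OG}(k-i,b-2i).
$$

Counting torus fixed points gives $\chi(\mathrm{OG}(s,N))=2^s\binom{\lfloor N/2\rfloor}{s}$. So for $i\le k$, the right side of the lemma takes on $Z_i$ the value

$$
\sum_{j=i}^k(-2)^{k-j}\binom{\alpha-j}{k-j}\,2^{j-i}\binom{\alpha-i}{j-i}\,2^{k-i}\binom{\beta-i}{k-i}.
$$

This equals

$$
4^{k-i}\binom{\alpha-i}{k-i}\binom{\beta-i}{k-i}\sum_{j=i}^k(-1)^{k-j}\binom{k-i}{j-i},
$$

which is $1$ for $i=k$ and $0$ for $i<k$. ∎

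By (R1)–(R3),

$$
\int_{Y_{j,k}}\frac{c(TY_{j,k})}{(1+2h)(1+\omega h)}=J_{j,k}.
$$

Substituting Lemmas 6 and 7 in (7) and applying (F1) proves Theorem 2. ∎

## 5. Proof of Theorem 3

We use an alternating sum of resolutions. This idea is due to Parusiński and Pragacz [PP1], and it is applied to symmetric degeneracy loci in [PR].

Let $X=\mathrm{Gr}(k,N)$. By the Cauchy–Binet formula,

$$
q(x_1\wedge\dots\wedge x_k)=\det(\langle x_i,x_l\rangle).
$$

Thus $U\in X$ lies outside $Q$ exactly when $U\cap U^\perp=0$. For $0\le j\le k$, put

$$
Y_j=\{(K,U):\dim K=j,\ K\subseteq U\cap U^\perp\},
$$

with projection $\pi_j:Y_j\to X$. If $\dim(U\cap U^\perp)=c$, the fibre over $U$ is $\mathrm{Gr}(j,c)$, which has Euler characteristic $\binom cj$. Therefore

$$
1_{X\setminus Q}=\sum_{j=0}^k(-1)^j(\pi_j)_*1_{Y_j}. \tag{9}
$$

Let $\mathcal K$ be the tautological bundle of the Grassmann bundle $\mathrm{Gr}(j,\mathcal U)\to X$. Then $Y_j$ is the zero locus of the section that the form on $\mathbb C^N$ induces in

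$$
\mathrm{Sym}^2\mathcal U^*\big/\mathrm{Sym}^2(\mathcal U/\mathcal K)^*.
$$

This section is transversal, as explained after (R2). In particular, $Y_j$ is smooth or empty.

Let $u_i$ for $i\in P$ be the Chern roots of $\mathcal K^*$, and let $u_l$ for $l\notin P$ be those of $(\mathcal U/\mathcal K)^*$. The displayed bundle has the roots $u_i+u_l$, where either $i\in P$ and $l\notin P$, or $i,l\in P$ and $i\le l$. The relative tangent bundle $\mathcal K^*\otimes\mathcal U/\mathcal K$ has the roots $u_i-u_l$ with $i\in P$ and $l\notin P$.

Push-forward along a Grassmann bundle is given by the standard formula

$$
g\longmapsto\sum_{|P|=j}\frac{g(u_P;u_{P^c})}{\prod_{i\in P,\,l\notin P}(u_i-u_l)}.
$$

Combining it with (R2), we find

$$
(\pi_j)_*c(TY_j)=c(TX)\sum_{|P|=j}\ \prod_{i\in P,\,l\notin P}\frac{\rho(u_i-u_l)}{\rho(u_i+u_l)}\prod_{\substack{i,l\in P\\ i\le l}}\frac1{\rho(u_i+u_l)}.
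$$

The sum is symmetric and has at most simple poles along $u_i=u_l$. These poles therefore cancel, and the sum is a power series.

By (9) and (F1),

$$
c_*(1_{X\setminus Q})=c(TX)\,\Sigma_k(u)\cap[X].
$$

Finally, $\mathrm{Eu}_X=1$ and $h=u_1+\dots+u_k$. Lemma 5 and (R1) now give Theorem 3. ∎

## 6. Examples

These evaluations are not used in the proofs.

**Square matrices of rank at most two.** Here $m$ is odd, so $-I=G_\omega(X)$ is the value that formula (1) would predict. For $a=b\in\{4,5\}$ one has $J_{1,2}=2J_{1,1}$. Theorem 2 gives:

| Size | $\mathrm{RR}_\omega$ | $\omega=1$ | $\omega=2$ |
|---|---|---|---|
| $3\times3$ | $-I-J_{1,1}$ | $39-36=3$ | $222-68=154$ |
| $4\times4$ | $-I-2J_{1,1}+J_{2,2}$ | $1350-560-784=6$ | $10800-1696-3264=5840$ |
| $5\times5$ | $-I-3J_{1,1}+J_{2,2}$ | $55010-6600-48400=10$ | $587420-28272-299200=259948$ |

The column $\omega=1$ agrees with the Eckart–Young count $\binom a2$.

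The value $154$ also follows from Theorem 1(c). The dual variety $\mathbb P^2\times\mathbb P^2$ has $\mathrm{RR}_2=61$ by [SSW, Corollary 5.3], and its polar degrees are $(3,6,12,12,6)$. Hence the degree is

$$
61+7\cdot3+5\cdot6+3\cdot12+12-6=154.
$$

**Grassmannians.** One finds

$$
\mathrm{RR}_\omega(\mathrm{Gr}(2,4))=2(\omega^2-\omega+1)^2.
$$

For $\mathrm{Gr}(3,6)$, the coefficients in Theorem 1(a) are

$$
(e_0,\dots,e_9)=(6,\,42,\,178,\,470,\,834,\,1042,\,914,\,546,\,210,\,42).
$$

Thus $\mathrm{ED}=6$ and $\mathrm{RR}_2=4284$, whereas formula (1) would give $1762$ and $11716$.
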